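# Avoiding the Global Sweep: Reeb Graphs in $O(N+t^{1+\varepsilon})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reeb graph of a scalar field records how the components of its level sets appear, merge, split and vanish. On a simply connected mesh it is the contour tree, which can be computed in time linear in the mesh size $N$ plus a term depending only on the number $t$ of critical points. On general meshes the best known bound has been $O(N\log N)$, even for $t=N^{0.01}$.

We give a Monte Carlo algorithm that computes the Reeb graph on an arbitrary simplicial complex in $O(N+t^{1+\varepsilon})$ expected time, for any fixed $\varepsilon>0$. Here critical points are counted with multiplicity. The running time is linear whenever $t\le N^{1-\Omega(1)}$, whatever the dimension or topology of the mesh. The algorithm makes $O(N+t\log t)$ comparisons. For surfaces of any genus we obtain the optimal running time $O(N+t\log t)$ deterministically.

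The algorithm first solves the problem for a sparse sample of the triangles, and then treats the triangles it should have included as errors to be decoded. A rigidity property of the mesh allows all these errors to be located by checking only a small fraction of the input carefully.

## 1 Introduction

Let $\mathbb M$ be a simplicial complex, and let $f:\mathbb M\to\mathbb R$ be linear on each simplex, with distinct values at the vertices. A *contour* is a connected component of a level set of $f$. Shrinking every contour to a point gives the *Reeb graph*, a standard summary of scalar data in visualization, shape analysis and computational topology. If $\mathbb M$ is simply connected, this graph is a tree, called the *contour tree*. Handles and tunnels in $\mathbb M$ create loops.

The *up-degree* of a vertex $v$ is the number of components in the part of its link spanned by higher vertices. The *down-degree* is defined using lower vertices. We call $v$ *regular* if both degrees are $1$, and *critical* otherwise. The nodes of the Reeb graph are the critical vertices. Let $N$ be the number of vertices, edges and triangles of $\mathbb M$, and let $t$ be the sum of the up- and down-degrees of the critical vertices. Under the common assumption that these degrees are at most $2$, $t$ is within a factor $4$ of the number of critical vertices. We do not need this assumption.

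For contour trees, regular vertices cost only constant time each. Chiang et al. [CLLR05] compute the tree in $O(N+t\log t)$ time, and Raichel and Seshadhri [RS14] show that much of the second term can often be avoided. Both algorithms reduce the problem to tracking sublevel and superlevel sets, whose components only merge.

This reduction fails when there are loops. The fastest general algorithms for Reeb graphs work with the level sets themselves, and take $O(N\log N)$ time [HWW10, Par13]. Their logarithm comes from repeated work on contours, and it remains even if the vertices are given in sorted order. Must a mesh with nontrivial topology pay this logarithm at every regular vertex? We show that it need not.

**Theorem 1.1.** *Fix $\varepsilon>0$ and $c>0$. There is a randomized algorithm that computes the Reeb graph of $f:\mathbb M\to\mathbb R$, for any simplicial complex $\mathbb M$, in $O(N+t^{1+\varepsilon})$ expected time. Its output is correct with probability at least $1-N^{-c}$. It accesses the values of $f$ only through $O(N+t\log t)$ comparisons.*

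In particular, Reeb graphs can be computed in linear time when $t\le N^{0.99}$. To our knowledge, no $o(N\log N)$ bound was known for any $t=N^{\Omega(1)}$, even for 3-manifolds.

### 1.1 A refined bound, and what is optimal

Theorem 1.1 follows from a tradeoff in which the constants are independent of $\varepsilon$.

**Theorem 1.2.** *For every integer $h$ with $1\le h\le\log\log N$, the Reeb graph can be computed in expected time $2^{O(h)}(N+t^{1+10/h})$, with the error and comparison bounds of Theorem 1.1.*

Thus for every $\delta>0$ there is a $C$ such that $O(N\log^\delta N)$ time suffices whenever $t\le N^{1-C/\log\log N}$. For surfaces, the first stage of the algorithm already gives a complete answer.

**Theorem 1.3.** *If every edge of $\mathbb M$ lies in at most two triangles, the Reeb graph can be computed deterministically in $O(N+t\log t)$ time.*

Reading the input takes $\Omega(N)$ time. In the worst case, $\Omega(t\log t)$ comparisons are needed even for contour trees of terrains [CLLR05, RS14]. So Theorem 1.3 is optimal, and the running time in Theorem 1.1 is optimal for $t\le N^{1-\Omega(1)}$. We do not obtain $O(N+t\log t)$ time on general complexes for all $t$, and we do not know how to remove the randomization.

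### 1.2 Previous Work

Carr, Snoeyink and Axen [CSA03] compute contour trees in all dimensions using one sort and near-linear additional work. Chiang et al. [CLLR05] sort only the critical vertices, and skip the others by following monotone paths. Raichel and Seshadhri [RS14] obtain time $O(N+t\alpha(t)+\sum_p|p|\log|p|)$, where $p$ ranges over a path decomposition of the tree. Berendsohn [Ber26] gives a universally optimal algorithm for the closely related Cartesian trees of graphs.

For Reeb graphs of surfaces, the quadratic algorithm of Shinagawa and Kunii [SK91] was improved to $O(N\log N)$ by Cole-McLaughlin et al. [CEHNP04]. Doraiswamy and Natarajan [DN09] used dynamic connectivity to handle higher dimensions. The bound $O(N\log N)$ for arbitrary complexes is due to Harvey, Wang and Wenger [HWW10] with randomization, and to Parsa [Par13] without it.

The closest output-sensitive result is the $O(N+l+t\log t)$ algorithm of Doraiswamy and Natarajan [DN12]. Here $l$ is the total size of the critical level sets, which can be $\Theta(Nt)$. Reductions to contour trees [TGSP09, DN13] cut the mesh along level sets, and may pay $\Theta(N)$ for each cut.

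We borrow several ideas. Divide and conquer on the time axis is standard for offline dynamic graphs [Epp94]. Solving a sample and then adding its violators goes back to Clarkson [Cla95] and to Karger, Klein and Tarjan [KKT95]. Our Lemma 6.3 applies the matroid form of their sampling argument [Kar98]. Our fingerprints are in the style of Karp and Rabin [KR87], and Karczmarz and Łącki [KL15] use fingerprints to compare component histories in graph timelines. The use of connected upper and lower links in Lemma 7.1 is in the spirit of Bestvina–Brady Morse theory [BB97].

## 2 Reeb graph basics

The Reeb graph depends only on the 2-skeleton of $\mathbb M$ (see [HWW10, Par13]). Our subproblems have parallel edges and two-sided faces, so we work with a slightly more general object.

**Definition 2.1.** A *diagram* $X$ consists of *positions* $0,\dots,m$, a set of *wires*, and a set of *faces*. A wire $w$ starts at a position $\mathrm{lo}(w)$ and ends at a position $\mathrm{hi}(w)>\mathrm{lo}(w)$. A face is one of the following:

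- a *bigon* $(z;x)$, where $z$ and $x$ are distinct wires with the same endpoints;
- a *triangle* $(z;x,y)$, where $\mathrm{lo}(x)=\mathrm{lo}(z)$, $\mathrm{hi}(x)=\mathrm{lo}(y)$ and $\mathrm{hi}(y)=\mathrm{hi}(z)$.

These wires are the *sides* of the face, and their endpoints are its *corners*. The side $z$ is *long* and the others are *short*. A face starts and ends where its long side does. The *size* $|X|$ is the number of wires and faces.

**Definition 2.2.** For $1\le\tau\le m$, *slot* $\tau$ is the gap between positions $\tau-1$ and $\tau$. A wire $w$ is *alive* in slot $\tau$ if $\mathrm{lo}(w)<\tau\le\mathrm{hi}(w)$. A face is alive when its long side is, and it then *joins* that side to the unique short side that is alive. The *level graph* $G_\tau$ has the alive wires as nodes and the alive faces as edges.

Note that every corner of an alive face is an endpoint of one of the two wires it joins. We identify components of graphs with their node sets.

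**Definition 2.3.** The *upper link* of a position $v$ is the subgraph of $G_{v+1}$ formed by the wires and faces starting at $v$. The *lower link* is the subgraph of $G_v$ formed by those ending at $v$. Their components are the upper and lower *stubs* at $v$. The *slot of* such a stub is $v+1$ or $v$, respectively.

An *arc* is a set of wires that is a component of some level graph. For an arc $A$, put $\mathrm{lo}(A)=\max_{w\in A}\mathrm{lo}(w)$ and $\mathrm{hi}(A)=\min_{w\in A}\mathrm{hi}(w)$. The *span* of $A$ is the set of slots $\tau$ with $\mathrm{lo}(A)<\tau\le\mathrm{hi}(A)$.

**Lemma 2.4.** *An arc $A$ is a component of $G_\tau$ for exactly the slots $\tau$ in its span. It contains an upper stub at $\mathrm{lo}(A)$ and a lower stub at $\mathrm{hi}(A)$.*

*Proof.* To pass from $G_\tau$ to $G_{\tau+1}$, we delete the wires ending at $\tau$ with their edges, and insert the wires starting at $\tau$ with their edges. An inserted edge either joins two new wires or is a triangle with middle corner $\tau$. In the second case, its long side was adjacent in $G_\tau$ to a deleted wire. So a component with no wire ending at $\tau$ is unchanged. The same holds going downwards. Outside the span some wire of $A$ is not alive, which proves the first statement.

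For the second, $A$ contains a wire starting at $\mathrm{lo}(A)$, and the stub of that wire is connected in $G_{\mathrm{lo}(A)+1}$. The other end is symmetric. ∎

**Definition 2.5.** The *Reeb graph* $R(X)$ has a node for each position that is an endpoint of a wire, and an edge from $\mathrm{lo}(A)$ to $\mathrm{hi}(A)$ for each arc $A$.

The input defines a diagram $X_f$. Its positions are the vertices in order of $f$, its wires are the edges, and its faces are the triangles. The numbers of upper and lower stubs at a vertex are its up- and down-degrees. The components of $G_\tau$ are the contours at any value in slot $\tau$. Hence the Reeb graph of $f$ is obtained from $R(X_f)$ by smoothing out the regular vertices.

### 2.1 Some technical remarks

We use a RAM with $\Theta(\log N)$-bit words and access to random words. The input lists the vertices, edges and triangles with their incidences. We discard isolated vertices, so there are at most $t$ critical vertices. No condition on the boundary of $\mathbb M$ is needed.

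Any regular vertex can be kept as a node by declaring it critical, which adds $2$ to $t$. This covers definitions of the Reeb graph that record further changes in the topology of contours. As in other output-sensitive algorithms, we do not locate the remaining regular vertices on the arcs.

## 3 A tour of the new Reeb graph algorithm

**Only critical positions matter.** We sort the critical vertices and slide every regular vertex down onto a critical one. This leaves a diagram with at most $t$ positions and at most $t$ stubs. For a surface, the diagram shrinks to size $O(t)$. In general it may still have $\Theta(N)$ wires.

**Slabs and leaders.** We cut the positions into $b$ slabs, where $b$ is a small power of $t$. Each face is handed to the few slabs containing its corners. A face also matters in the slabs that it merely crosses, but we cannot afford to hand it to all of them. Instead, we provide a way to find, on demand, a *leader* for a wire crossing a slab. The leader stays on the same contour as the wire throughout the slab. It either belongs to the slab's subproblem or is one of a few special wires.

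**Sampling.** We choose a sparse random sample of the faces and use leaders to enforce these faces in every slab they cross. Recursion then gives a tentative Reeb graph. A dimension count shows that few faces are *violators*, that is, join different tentative contours. After adding the violators, a second round of recursion gives the true graph.

**Finding the violators.** This is the main difficulty. Give each tentative arc a random label, and let the *fingerprint* of a wire be the sum of the labels along its route. A face is a violator when the fingerprints of its sides do not cancel. Computing one fingerprint directly takes $b^{O(1)}$ time, so we can afford this for only a small fraction of the wires.

We guess the other fingerprints by assuming that faces do cancel. An unnoticed violator produces a wrong guess, which can corrupt later guesses. Random audits catch any error that spreads far, and each such audit exposes a new violator.

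It remains to exclude errors that stay small and hidden. Here we use the fact that there are few stubs. Once one fingerprint in each stub is known, along with those of the special wires, the lower links force an error to vanish below the slot where it originates. The upper links force it to vanish above that slot. Connectivity within the slot then forces it to vanish altogether.

## 4 Absorbing the regular vertices

Let $v$ be a position with exactly one lower stub $\Lambda$ and exactly one upper stub $\Upsilon$. Let $u$ be the largest starting position of a wire in $\Lambda$, and let $\Lambda_0\ne\emptyset$ be the set of wires from $u$ to $v$. No wire of $\Lambda_0$ is the long side of a triangle, by the choice of $u$.

To *absorb* $v$, replace the endpoint $v$ by $u$ in all wires. Delete the wires of $\Lambda_0$ and the bigons between them. Turn each triangle with a side in $\Lambda_0$ into a bigon on its other two sides. Call the result $X'$.

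**Lemma 4.1.** *$R(X')$ is $R(X)$ with the node $v$ smoothed out. The number of stubs at $u$ does not increase, and the links at positions other than $u$ and $v$ are unchanged.*

*Proof.* The level graphs $G_\tau$ and $G'_\tau$ agree unless $u<\tau\le v$. In these slots, the whole lower link of $v$ is a connected subgraph of $G_\tau$, and the whole upper link of $v$ is a connected subgraph of $G'_\tau$. The edges leaving $\Lambda$ in $G_\tau$ are the triangles with middle corner $v$. The same faces are the edges leaving $\Upsilon$ in $G'_\tau$, and they lead to the same long sides. So the components of $G'_\tau$ are those of $G_\tau$ with $\Lambda$ replaced by $\Upsilon$.

The arcs of $X$ containing $\Lambda$ form a path $A_1,\dots,A_k$ from $u$ to $v$. They become arcs $A_i'=(A_i\setminus\Lambda)\cup\Upsilon$ of $X'$, with the same endpoints when $i<k$. Let $B$ be the unique arc of $X$ starting at $v$. Since $G'_v=G'_{v+1}=G_{v+1}$, we have $A'_k=B$, and in $X'$ this arc runs from $\mathrm{lo}(A_k)$ to $\mathrm{hi}(B)$. Every other arc keeps its endpoints: if it meets $\Lambda$ it ends at or below $u$, and if it meets $\Upsilon$ it starts above $v$. This proves the first statement.

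In the upper link of $u$, the set $\Lambda_0$ is replaced by the connected set $\Upsilon$, and edges leaving $\Lambda_0$ now leave $\Upsilon$. This does not increase the number of components. The lower link of $u$ gains the wires of $\Lambda\setminus\Lambda_0$. Each of these has a path to $\Lambda_0$ in the lower link of $v$. The first edge of the path that enters $\Lambda_0$ is a triangle $(z;x,y)$ with $y\in\Lambda_0$. In $X'$ it joins $z$ to $x$, which already ended at $u$. So no component is created. At all other positions, the same faces join the same wires as before. ∎

**Theorem 4.2.** *In $O(N+t\log t)$ time one can construct a diagram of size at most $N$, with at most $t$ stubs, whose positions are the critical vertices and whose Reeb graph is that of $f$.*

*Proof.* Imagine absorbing the regular vertices of $X_f$ in increasing order. By Lemma 4.1 each is still regular when its turn comes, and the result has the required properties. Vertex $v$ ends up at $\pi(v)$, where $\pi(v)=v$ if $v$ is critical, and otherwise $\pi(v)$ is the highest $\pi(u)$ over the lower neighbors $u$ of $v$.

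To construct this diagram, orient each edge with one comparison, find the critical vertices from their links, and sort them. Evaluate $\pi$ along any topological order of the oriented edges. An edge becomes a wire if $\pi$ differs at its ends. A triangle stays a triangle, becomes a bigon, or disappears, according as $\pi$ takes three, two, or one values on it. ∎

The values of $f$ are never used again.

*Proof of Theorem 1.3.* In the diagram of Theorem 4.2, each wire is a side of at most two faces. Merge wires connected by bigons, and discard the bigons. This contracts edges in the level graphs and links, so it preserves the Reeb graph and the number of stubs. A group of $k$ merged wires has at least $k-1$ bigons, so it is a side of at most two triangles.

Suppose $W$ wires and $T$ triangles remain. Then $3T\le2W$. Each wire is a node of one upper link and each triangle is an edge of one, so $W\le T+t$. It follows that $W\le3t$ and $T\le2t$.

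Now sweep as in [CEHNP04]. The components of the level graphs are paths and cycles, which we store in balanced trees supporting split and join. At position $v$, close the arcs containing a wire that ends at $v$, update the level graph, and open the arcs containing a wire that starts at $v$. There are $O(t)$ tree operations in total. ∎

## 5 Divide and conquer through slabs

Fix a power of two $b$, and put $Q=b^3$. In §5–§7, $X$ is a diagram of size $n$ with $s$ stubs and $m$ slots, where $b$ divides $m$. We assume $\log^2 n=O(b)$.

### 5.1 The subproblems

Let $\mu_i=im/b$. For $1\le i\le b$, *slab* $i$ consists of the slots $\mu_{i-1}+1,\dots,\mu_i$. Write $I_i=[\mu_{i-1},\mu_i]$.

**Definition 5.1.** Consider the wires and faces alive in some slot of slab $i$. Such a face is *active* in the slab if it has a corner in $I_i$. Such a wire is *active* if it has an endpoint in $I_i$ or is a side of an active face. The others are *passive*.

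A passive wire is alive throughout the slab. A passive face joins the same two wires throughout the slab.

Let $X_i$ be the diagram on $I_i$ formed by the active wires and faces, with endpoints clipped to $I_i$. A triangle with only one short side alive in the slab becomes a bigon. The level graphs of $X_i$ are the subgraphs of the $G_\tau$ formed by active wires and faces.

A face is active in at most four slabs, and in each it activates at most three wires. The endpoints of a wire activate it in at most two slabs. Hence $\sum_i|X_i|\le16n$, and all the $X_i$ can be built in $O(n+m)$ time.

Let $s_i$ be the number of stubs of $X$ whose slot lies in slab $i$, so that $\sum_i s_i=s$.

**Lemma 5.2.** *Every arc of $X_i$ contains a stub of $X$ whose slot lies in the span of the arc. Consequently, $X_i$ has at most $s_i$ arcs and at most $3s_i$ stubs.*

*Proof.* If the slot of a stub lies in slab $i$, all its wires and faces are active there. So an arc $A$ of $X_i$ contains a stub as claimed whenever, before clipping, one of its wires starts at $\mathrm{lo}(A)$ or ends at $\mathrm{hi}(A)$.

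Suppose neither holds. Then both endpoints of $A$ come from clipping, so every wire of $A$ starts below $I_i$ and ends above it. Take $w\in A$. Being active, it is a side of an active face $F$, which joins it to another wire $w'\in A$. Every corner of $F$ is an endpoint of $w$ or $w'$, so $F$ has no corner in $I_i$. This is a contradiction.

In its own slot, a stub lies in only one arc, so there are at most $s_i$ arcs. The stubs of $X_i$ at interior positions of $I_i$ are stubs of $X$, and number at most $s_i$. The stubs at either end of $I_i$ are the components of the first or last level graph, so there are at most $s_i$ at each end. ∎

### 5.2 Leaders

For each $j$, choose a spanning forest $T_j$ of the last level graph of $X_j$, with one rooted tree per component. By Lemma 5.2 there are at most $s$ *roots* in total.

Let $w$ be passive in slab $i$. It is active in the slab containing its first slot, so there is a last slab $j<i$ in which it is active. Since $w$ is alive in slot $\mu_j$, it is a node of $T_j$. If it has a parent there, we say that $w$ *steps* to its parent along the corresponding face of $T_j$. The *leaders* of slab $i$ are the active wires, together with the passive wires that have no step. The latter are all roots.

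**Lemma 5.3.** *If $w$ steps to $w'$ along $F$ in slab $i$, then $F$ joins $w$ and $w'$ throughout the slab. Repeated steps take every passive wire $w$ to a leader $\rho_i(w)$. After $O(n+m)$ preprocessing, $\rho_i(w)$ can be found in $O(b^2)$ time.*

*Proof.* Let $j$ be as above. The face $F$ is alive whenever its side $w$ is. If $F$ were active in one of the slabs $j+1,\dots,i$, then $w$ would be too. So $F$ has no corner in $[\mu_j,\mu_i]$, and joins the same wires in all slots from $\mu_j$ to $\mu_i$.

The wire $w'$ is active in slab $j$. So each step either increases the last slab up to $i$ in which the current wire is active, or keeps that slab and decreases the depth in its forest. The walk therefore ends.

For fast queries, give each node of $T_j$ a *key*: the next slab after $j$ in which that wire is active, or $\infty$ if there is none. Starting from $w$ in $T_j$, the walk follows $T_j$ until the nearest ancestor $x$ with key at most $i$. If there is none, it ends at the root. If the key of $x$ is $i$, it ends at $x$. Otherwise we repeat the search from $x$ in the forest indexed by its key, counting $x$ as its own ancestor.

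There are at most $b$ searches. Split each tree into heavy paths [ST83], and store a balanced tree of key minima on each path. This takes linear time, and each search then takes $O(\log^2 n)=O(b)$ time. ∎

For an active wire we put $\rho_i(w)=w$. Choose one wire from each stub of $X$. These wires and the roots are called *anchors*. There are at most $2s$ of them.

## 6 Sampling the passive faces

Let $S$ be a set of faces of $X$. For a slot $\tau$ in slab $i$, let $G^S_\tau$ be the spanning subgraph of $G_\tau$ whose edges are the active faces, the faces along which wires step in slab $i$, and the alive faces of $S$. We compute its components as follows.

For each face of $S$ that is passive in slab $i$, pair the leaders of the two wires it joins. These pairs generate an equivalence relation on the leaders that are alive throughout the slab. In each class, connect the active members by a tree of new bigons. Adding these bigons to $X_i$ gives a diagram $X_i^S$. A class with no active member is *free*.

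The *proxy* of an active wire is the wire itself. The proxy of a passive wire is a fixed active member of its leader's class, or the class itself if it is free.

**Definition 6.1.** Each arc of $X_i^S$ defines a *piece*, namely the set of wires whose proxy in slab $i$ lies in that arc. The span of the piece is that of the arc. Each free class also defines a piece, consisting of the wires with that proxy, and its span is the whole slab. Pieces in different slabs are regarded as distinct.

**Lemma 6.2.** *The components of $G_\tau^S$ are the pieces whose span contains $\tau$. Every piece contains an anchor. The diagrams $X_i^S$ have total size at most $32n$, have at most $3s$ stubs in total, and can be built in $O(n+(s+|S|)Q)$ time after the preprocessing of §5.*

*Proof.* The steps form a forest with one leader in each tree. Contracting this forest in $G_\tau^S$ leaves the leaders, the active faces and the pairs. A passive leader meets no active face. So each free class is a component, and the other classes have the same effect on the active wires as the new bigons. This proves the first statement.

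An arc of $X_i^S$ contains an arc of $X_i$, and hence an anchor by Lemma 5.2. A free class consists of roots.

We add at most one bigon per active wire, and adding faces creates no stubs. This gives the two size bounds. The construction makes $O(b)$ leader queries for each root and for each face of $S$. ∎

A face *violates* $S$ if, in some slot $\tau$, it joins different components of $G_\tau^S$. Let $V(S)$ be the set of violators. The set $S\cup V(S)$ has no violators, since every edge of $G_\tau$ either lies within a component of $G_\tau^S$ or belongs to $V(S)$.

For a face $F$ and a piece $P$, let $\langle F,P\rangle\in\mathbb F_2$ be the parity of the number of sides of $F$ in $P$. In any slot $\tau$ of the span of $P$, all wires of $P$ are alive. Therefore

$$\langle F,P\rangle=1\iff F\text{ is an edge of }G_\tau\text{ with exactly one end in }P.\tag{1}$$

In particular, $F$ violates $S$ if and only if $\langle F,P\rangle=1$ for some piece $P$.

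**Lemma 6.3.** *If $S$ contains each face independently with probability $1/Q$, then $\mathbb E|V(S)|\le(b+1)sQ$.*

*Proof.* Consider the pieces defined by the empty sample. There are $d\le(b+1)s$ of them: at most $s$ come from arcs, and each slab has at most $s$ free classes. Let $a_F\in\mathbb F_2^d$ list the values $\langle F,P\rangle$ over these pieces.

Suppose $F$ violates $S$, by leaving a component $C$ of $G_\tau^S$. This component is a disjoint union of components of $G_\tau^\emptyset$. The sum of the corresponding coordinates is a linear functional. By (1), it equals $1$ on $a_F$ and $0$ on $a_{F'}$ for all $F'\in S$. So $a_F$ is outside the linear span of the sampled vectors.

Now toss the coins for the faces one at a time. Call a face *new* if its vector is outside the span of those sampled before it. Every violator is new, and at most $d$ new faces are sampled. Whether a face is new is determined before its own coin is tossed. So the expected number of new faces is at most $dQ$. ∎

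## 7 Auditing to find the violators

Fix $S$, and suppose its pieces have linearly independent *labels* $r(P)$ in a vector space over $\mathbb F_2$. For now we add and compare vectors at unit cost. In §8.3 they are replaced by short random strings.

The *fingerprint* of a wire is $\varphi(w)=\sum_{P\ni w}r(P)$. For any function $\psi$ on wires, let $\delta\psi(F)$ be the sum of $\psi$ over the sides of $F$. Then $\delta\varphi(F)=\sum_P\langle F,P\rangle r(P)$, so

$$F\in V(S)\iff\delta\varphi(F)\ne0.\tag{2}$$

A *probe* computes $\varphi(w)$ for one wire. We show in §8.1 that a probe takes $O(Q)$ time. The goal of this section is to find all fingerprints with few probes.

### 7.1 Errors cannot hide

**Lemma 7.1 (Rigidity).** *Let $\psi$ map the wires to the linear span of the labels. Suppose that $\psi=\varphi$ on the anchors, and that every face $F$ satisfies $\delta\psi(F)=0$ or $\delta\psi(F)=\delta\varphi(F)$. Then $\psi=\varphi$.*

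*Proof.* Fix a piece $P$ and a slot $\tau$ in its span. Let $D(w)\in\mathbb F_2$ be the coefficient of $r(P)$ in $\psi(w)+\varphi(w)$. It suffices to show that $D=0$. By hypothesis, $D$ vanishes on the anchors, and $\delta D(F)$ is either $0$ or $\langle F,P\rangle$. So by (1), $\delta D(F)=0$ whenever $F$ is not alive in slot $\tau$, and also whenever $F$ is an edge of $G^S_\tau$.

We first show, by induction on $v\le\tau-1$, that $D$ vanishes on the wires ending at $v$. A face $F$ of the lower link of $v$ is not alive in slot $\tau$, so $\delta D(F)=0$. If $F$ is a triangle, its third side ends below $v$ and has $D=0$ by induction. Hence $D$ agrees on the two sides of $F$ that end at $v$. It follows that $D$ is constant on each lower stub at $v$. Each stub contains an anchor, so the constant is zero.

The same induction, run downwards using upper links, shows that $D$ vanishes on the wires starting at any $v\ge\tau$. So $D$ vanishes on every wire that is not alive in slot $\tau$.

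Finally, let $F$ be an edge of $G_\tau^S$ joining $w$ and $w'$. Any third side of $F$ is not alive, so $D(w)+D(w')=\delta D(F)=0$. Thus $D$ is constant on each component of $G_\tau^S$. By Lemma 6.2, each component contains an anchor. ∎

### 7.2 The procedure

Order the faces as follows. For each position in increasing order, search each lower stub from its anchor, and list each face of the stub when the search first meets it. When a face is listed, at most one of its sides has not yet been reached by these searches.

> **fingerprints$(S)$**
>
> 1. Probe every anchor $w$, and set $\psi(w)=\varphi(w)$.
> 2. Visit each face $F$ in order:
>    - (a) If a side of $F$ has no value, give it the value that makes $\delta\psi(F)=0$. We say that $F$ *defines* this wire.
>    - (b) Toss a coin with heads probability $1/Q$. If it shows heads, or if $\delta\psi(F)\neq0$, run audit$(F)$.
> 3. Return $\psi$.

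> **audit$(F)$**
>
> 1. If $F$ has already been audited, return. Otherwise mark it as audited.
> 2. Probe every side $w$ of $F$, and set $\psi(w)=\varphi(w)$.
> 3. For each side whose value changed, audit every visited face with that side.

**Theorem 7.2.** *The procedure always returns $\varphi$. Its expected running time is $O(n+m+sQ+|V(S)|Q^2)$.*

*Proof.* A correct value is never changed. Whenever a wrong value is changed, all visited faces containing that wire are audited. So after each iteration of step 2, every audited face has correct values on all its sides, and every other visited face has $\delta\psi=0$. At the end, Lemma 7.1 gives $\psi=\varphi$.

Each value changes at most once, so the work other than probes is $O(n+m)$. It remains to count audits. Call a face *tainted* if one of its sides has a wrong value just after its own step 2(a).

We claim that if a tainted face gets heads, then some violator is audited for the first time in that iteration. Among the wires corrected in the iteration, let $w$ be the one that received its value earliest, and let $F_w$ be the face that defined it. Since $w$ was wrong, $F_w$ had not been audited, and so $\delta\psi(F_w)=0$ just before the corrections began. The face $F_w$ is audited in this iteration. Its other sides received their values before $w$, so by the choice of $w$ they were already correct. Thus exactly one side of $F_w$ was wrong, and $\delta\varphi(F_w)\ne0$. The claim follows from (2).

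So at most $|V(S)|$ tainted faces get heads. Whether a face is tainted is determined before its coin is tossed. The expected number of tainted faces is therefore at most $Q|V(S)|$.

Every audited face got heads, is a violator, or is tainted. Indeed, an untainted face with $\delta\psi\ne0$ in step 2(b) is a violator. A face audited because one of its sides changed already had that wrong value when it was visited. Hence the expected number of audited faces is at most $n/Q+(Q+1)|V(S)|$, and each costs $O(Q)$. ∎

## 8 Computing the Reeb graph

### 8.1 The algorithm

The procedure solve takes a diagram whose number of slots is a power of $b$. It returns:

- the list of arcs, each represented by an identifier and its two endpoints;
- for each wire, the arcs containing it in its first and last slots;
- a label $r(A)$ for each arc, where the labels are sums of disjoint nonempty sets of fresh formal symbols;
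- for each wire $w$, the fingerprint $\sum_{A\ni w}r(A)$.

> **solve$(X)$**
>
> 1. If $X$ has one slot, compute the components of $G_1$, label each with a fresh symbol, and return.
> 2. Build the diagrams $X_i$, the forests $T_i$ and the anchors.
> 3. Put each face into $S$ independently with probability $1/Q$.
> 4. Let $\varphi=\text{round}(S)$. Add to $S$ every face with $\delta\varphi\ne0$.
> 5. Let $\varphi=\text{round}(S)$.
> 6. Glue the pieces from step 5 into arcs. Label each arc with the sum of the labels of its pieces, and return the arcs with the fingerprints $\varphi$.

> **round$(S)$**
>
> 1. Build $X_1^S,\dots,X_b^S$ and run solve on each.
> 2. Give each piece the label of its arc, or a fresh symbol if it comes from a free class.
> 3. Return fingerprints$(S)$.

To probe a wire, find its proxy in each slab where it is alive. Add up the fingerprints returned for these proxies by the recursive calls, using the label of the class when the proxy is free. This takes at most $b$ leader queries, so $O(Q)$ time. The gluing in step 6 is described in the next proof.

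### 8.2 Proving correctness

**Lemma 8.1.** *With formal labels, solve$(X)$ is always correct. Step 6 takes $O(n+sQ)$ time.*

*Proof.* We use induction on the number of slots. The case of one slot is immediate. Otherwise the recursive calls are correct, so the labels of the pieces are linearly independent and the probes are correct. By Theorem 7.2 and (2), step 4 adds exactly the violators. The final $S$ therefore has none, and $G_\tau^S$ has the same components as $G_\tau$ for all $\tau$.

By Lemma 6.2, each piece is now an arc of $X$, viewed as a set of wires. If its span starts or ends in the interior of $I_i$, it contains a wire that starts or ends there, and so the arc does too. Thus every arc of $X$ appears as exactly one piece in each slab that it meets.

To glue, find the piece containing each anchor in each of the slots $\mu_i$ and $\mu_i+1$ where the anchor is alive. This piece is given by the last or first arc of the anchor's proxy, or by its free class. The total time is $O(sQ)$.

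By Lemma 2.4, a piece reaching $\mu_i$ is the last piece of its arc if and only if it contains an anchor ending at $\mu_i$. Otherwise the next piece is the same set of wires. We then find it as the piece in slot $\mu_i+1$ containing any one of its anchors.

A wire is active in the slabs of its first and last slots, so its first and last arcs can be read from the recursive calls. Finally, all pieces of an arc contain the same wires, so $\varphi(w)=\sum_{A\ni w}r(A)$. ∎

### 8.3 Running time

For a diagram of size $n$ with $m$ slots and $s$ stubs, put $\Phi(X)=n+m+b^{10}s$.

**Lemma 8.2.** *Suppose $X$ has $b^k$ slots and $\log^2(32^kn)=O(b)$. With unit-cost operations on labels, solve$(X)$ takes $O(65^k\Phi(X))$ expected time.*

*Proof.* All diagrams in the recursion have size at most $32^kn$, so the assumption of §5 holds throughout. For the sample in step 3, $\mathbb E|S|\le n/Q$, and $\mathbb E|V(S)|\le(b+1)sQ$ by Lemma 6.3. By Lemma 6.2, Theorem 7.2 and Lemma 8.1, the expected time outside the recursive calls is

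$$O\big(n+m+sQ+Q\,\mathbb E|S|+Q^2\,\mathbb E|V(S)|\big)=O(n+m+bQ^3s)\le C\,\Phi(X)$$

for a constant $C$. For every $S$, Lemma 6.2 gives $\sum_i\Phi(X_i^S)\le32\,\Phi(X)$. There are two rounds, so by induction the expected total is at most

$$C\,\Phi(X)+64\cdot65^{k-1}C\,\Phi(X)\le65^kC\,\Phi(X).\qquad∎$$

*Proof of Theorem 1.2.* Let $b$ be the least power of two that is at least $\max(t^{1/h},\log^2N)$. Apply Theorem 4.2, and pad the diagram with empty positions so that it has $b^h$ slots. Since $h\le\log\log N$, Lemma 8.2 applies with $k=h$.

We have $b^h\le2^h(t+\log^{2h}N)=O(2^hN)$ and $b^{10}t=O(t^{1+10/h}+t\log^{20}N)$. The last term is $O(N)$ if $t\le\sqrt N$, and is $O(t^{1+10/h})$ otherwise. So with formal labels, the expected number of steps is at most some $B=2^{O(h)}(N+t^{1+10/h})$.

Now replace each symbol by an independent random string of $\lambda$ bits, and add labels by exclusive or. Abandon an attempt if it exceeds $4B$ steps or performs an undefined operation. Repeat until an attempt finishes.

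Labels affect the course of the algorithm only through equality tests. Fix all the other coins, so that the formal run is determined. Two distinct formal sums evaluate to the same string with probability $2^{-\lambda}$. So the actual run follows the formal run for its first $4B$ steps, except with probability at most $\eta=4B\,2^{-\lambda}$.

Since $B=N^{O(1)}$, some $\lambda=O(\log N)$ gives $\eta\le N^{-c}/4$. Operations on labels then take constant time. By Markov's inequality and Lemma 8.1, an attempt finishes correctly with probability at least $3/4-\eta\ge1/2$. It finishes incorrectly with probability at most $\eta$. The expected number of attempts is thus at most $2$, and the overall error probability is at most $2\eta\le N^{-c}$.

The only comparisons of function values are those made in Theorem 4.2. ∎

*Proof of Theorem 1.1.* Apply Theorem 1.2 with $h=\lceil10/\varepsilon\rceil$. Inputs with $\log\log N<h$ have bounded size. ∎
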